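\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\calRZ}{\mathcal{RZ}}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakm}{\mathfrak m}
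\newcommand{\frakq}{\mathfrak q}

\begin{document}

\title[$G$-structures and Rapoport-Zink spaces]{$G$-structures on displays and Rapoport-Zink spaces of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ultel and Pappas attach a moduli functor of $(G,\mu)$-displays to an unramified local Shimura datum. In the Hodge type case, under a condition on slopes, they show that its restriction to locally Noetherian schemes is representable. We give a short proof of their theorem, which also removes the Noetherian hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The formal schemes of Rapoport and Zink \cite{RZ} classify $p$-divisible groups, possibly with endomorphisms and a polarization, inside a fixed isogeny class. According to Rapoport and Viehmann \cite{RV}, their generic fibers are instances of local Shimura varieties, which should depend only on a reductive group $G$, a minuscule cocharacter $\mu$ and a Frobenius element $b$. When $G$ is reductive over $\Z_p$, B\"ultel and Pappas \cite{BP} proposed an integral model defined directly from these data. It is the moduli problem $\calRZ_G$ of $(G,\mu)$-displays with a quasi-isogeny to a fixed one. Locally, a point with values in a ring $R$ is a pair
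\[
U\in G(W(R)),\quad g\in G(W(R)[1/p]),\qquad g^{-1}bF(g)=U\mu^\sigma(p),
\]
taken up to a suitable change of basis.

Suppose that the datum is of Hodge type, so that $G$ is embedded in $G'=\GL_n$ and $\mu$ has weights $0$ and $1$. Suppose also that $0$ is not a slope of $b$ in this representation. The main theorem of \cite{BP}, Theorem 5.1.3, says that on locally Noetherian test schemes the moduli problem is represented by a formally smooth formal scheme, formally locally of finite type. In this paper we give a short proof of that theorem, valid for all test schemes (Theorem \ref{main}).

As in \cite{BP}, we show that $\calRZ_G\to\calRZ_{G'}$ is a closed immersion and then use the case of $\GL_n$, which is due to Rapoport-Zink, Zink and Lau. In \cite{BP}, the ideal of the immersion is obtained by intersecting all the ideals modulo which there is a $G$-structure. For this one has to descend $G$-structures along injective ring maps that need not be flat. That is done in nine steps, with an induction on the Krull dimension \cite[Prop.~5.2.5]{BP}. It relies on the deformation theory of $(G,\mu)$-displays, on ``display blocks'', and on a study of nilradicals of tensor products. We use none of these, and construct the closed subscheme directly.

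Here is the argument. Take a point of $\calRZ_{G'}$ over a finitely generated algebra $A$, and embed the affine scheme $G'/G$ in an affine space $\A^m$. If we ignore the quasi-isogeny, the $G$-structures on the display form an affine $A$-scheme $X$, whose points are certain vectors $z\in W(R)^m$. A tangent space computation shows that such a point is determined by its reduction modulo any nil ideal of bounded exponent. Compatibility with the quasi-isogeny is the equation
\[
p^rz=y\quad\text{in } W(R)[1/p]^m,
\]
for a fixed $y\in W(A)^m$. In characteristic $p$, multiplication by $p^r$ shifts the components of a Witt vector and raises them to the power $p^r$. So, after one finite flat extension of $A$, we can write down a candidate $s$ for $z$ by extracting roots. It is a solution over an explicit closed subscheme of $\Spec(A)$, and the functor of all solutions is the formal completion of $X$ along $s$. Finally, this completion is a scheme, because Frobenius invariant vectors of a constant isocrystal are constant.

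Several ingredients come from earlier work. The affine quotient $G'/G$ is already used in \cite{BP}. The nilpotent operator in the proof of Proposition \ref{rigid} is the one of Zink's deformation theory \cite[Thm.~44]{Zink}, in the group theoretic form of \cite[3.4.4, 3.5.4]{BP}. The work closest to ours in technique is that of Bartling and Hoff \cite{BH}, who reprove the case of $\GL_n$ by Artin's criterion and suggest that their method should extend to the Hodge type case. They show, over arbitrary rings, that homomorphisms of nilpotent displays have no $p$-torsion and that the locus where a quasi-isogeny is an isogeny is closed. These are linear analogues of our Propositions \ref{rigid} and \ref{closed}. Two devices used below also appear in \cite{BH}: passing to a flat cover in order to extract Frobenius roots, and the fact that the image of $V$ annihilates the kernel of $F$.

Hodge type Rapoport-Zink spaces were first constructed, as closed formal subschemes of the spaces for $\GL_n$, by Kim \cite{Kim} using crystalline tensors and by Howard and Pappas \cite{HP} using Shimura varieties. Daniels compares Kim's functor with that of \cite{BP} on a class of formally smooth algebras \cite{Da2}, and proves the representability conjecture of \cite{BP} in the EL case \cite{Da1}. We also understand that Lee and Madapusi have announced a prismatic construction for general unramified data. We have not consulted that work, and make no use of prismatic methods.

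The paper is arranged as follows. In \S 2 we collect some facts on Witt vectors, define the moduli problem, and recall the case of $\GL_n$. In \S 3 we construct the scheme $X$ and prove its rigidity. The theorem is stated and proved in \S 4. Only definitions are taken from \cite{BP}.

\section{Preliminaries}

Fix any prime $p$. Let $k$ be an algebraic closure of $\mathbb F_p$, let $W=W(k)$ and $K=W[1/p]$, and let $\sigma$ be the Frobenius of $K$. Unless we say otherwise, a ring is a $W$-algebra in which $p$ is nilpotent. Sheaves and stacks are taken for the fpqc topology on the category ${\rm Nilp}_W$ of $W$-schemes on which $p$ is locally nilpotent. Unadorned tensor products are over $\Z_p$.

\subsection{Witt vectors}

\subsubsection{}\label{witt}
We write $x=(x_0,x_1,\ldots)$ for an element of $W(R)$, and $[x_0]=(x_0,0,\ldots)$. The ring $W(R)$ is a $W$-algebra through the Cartier map $W\to W(W)$. Its Frobenius $F$ extends $\sigma$, and we have $FV=p$ and $V(a)x=V(aF(x))$. Set $I(R)=VW(R)$. If $pR=0$, then
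\begin{equation}\label{timesp}
p^rx=(\underbrace{0,\ldots,0}_{r},x_0^{p^r},x_1^{p^r},\ldots).
\end{equation}
For an ideal $J\subset R$, let $W(J)$ be the kernel of $W(R)\to W(R/J)$. If $J^2=0$ then $W(J)^2=0$, since every monomial in the formula for a product of Witt vectors involves both factors.

The identity $V^j(a)V^j(a')=p^jV^j(aa')$ shows that $W_{j+1}(R)\to W_j(R)$ has nilpotent kernel for $j\geq 1$. Hence every $R$-point of a smooth affine $W(R)$-scheme lifts to a $W(R)$-point.

For an affine $\Z_p$-scheme $Z$ of finite type, put $L^+Z(R)=Z(W(R))$ and $LZ(R)=Z(W(R)[1/p])$. The functor $L^+\A^m$ is an infinite dimensional affine space, with the Witt components as coordinates. If $Z$ is closed in $\A^m$, then $L^+Z$ is closed in $L^+\A^m$.

\subsubsection{}
We call an ideal $J\subset R$ \emph{bounded nil} if there is an $l$ such that $x^l=0$ for all $x\in J$. We call it \emph{elementary} if $px=x^p=0$ for all $x\in J$. An elementary ideal generates an elementary ideal in every $R$-algebra.

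\begin{lemma}\label{nil}
a) If $J$ is elementary, then $W(J)$ is killed by $F$ and by the ideal $I(R)+pW(R)$.

b) If $J$ is bounded nil, then $R\to R/J$ is a finite composition of surjections with elementary kernels, and $W(R)[1/p]=W(R/J)[1/p]$.
\end{lemma}

\begin{proof}
The $i$-th component of $F(x)$ is $x_i^p+pf_i(x)$, where $f_i$ is an integral polynomial without constant term. So $F$ kills $W(J)$ if $J$ is elementary. For $x\in W(J)$ we then get $V(a)x=V(aF(x))=0$ and $px=F(Vx)=0$. This proves (a).

For (b), the ideals $(p,\ x^{p^i}: x\in J)$, $i\geq 0$, decrease from $J+pR$ to $pR$ in finitely many steps. Continue this chain by $pR\supset p^2R\supset\cdots\supset 0$, and intersect it with $J$. The successive quotients are elementary. The last assertion now follows from (a).
\end{proof}

\subsection{The moduli problem}

\subsubsection{}\label{data}
For the rest of the paper we fix
\begin{itemize}
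\item a connected reductive group scheme $G$ over $\Z_p$, with a closed embedding $G\subset G'=\GL_n$;
\item a cocharacter $\mu$ of $G_W$ whose weights on $W^n$ lie in $\{0,1\}$;
\item an element $b\in G(W)\mu^\sigma(p)$.
\end{itemize}
A local unramified Shimura datum with a Hodge embedding gives such data, once representatives are chosen as in \cite[4.2, 5.1]{BP}. The slopes of $b$, by which we mean those of the isocrystal $(K^n,b\sigma)$, lie in $[0,1]$. We always assume:
\begin{equation}\label{slopes}
\text{$0$ and $1$ are not both slopes of $b$.}
\end{equation}

Objects attached to $G'$ in place of $G$ carry a prime. Thus $\frakg=\Lie(G)$ is a direct summand of the matrix algebra $\frakg'$. The weights of $\mu$ on $\frakg'\otimes W$ lie in $\{-1,0,1\}$. The corresponding projectors $\pi_{-1},\pi_0,\pi_1$ preserve $\frakg\otimes W$. Let $P'\subset G'_W$ be the parabolic subgroup defined by $\pi_{-1}=0$. Then $P=G_W\cap P'$ is the parabolic subgroup of $G_W$ attached to $\mu$. In particular, $P$ is smooth and $P\backslash G_W$ is projective \cite[\S 4.1, \S 5.2]{Conrad}.

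\subsubsection{}
Let $H\subset L^+G$ be the inverse image of $P$ under $G(W(R))\to G(R)$. Then $H=H'\cap L^+G$, and $H'(R)$ consists of the $h\in G'(W(R))$ for which $\pi_{-1}h$ has entries in $I(R)$. For such $h$, the \emph{divided Frobenius} is
\begin{equation}\label{Phi}
\Phi(h)=V^{-1}(\pi_{-1}h)+F(\pi_0h)+pF(\pi_1h),
\end{equation}
where $F$ and $V^{-1}$ act on matrix entries. Since $F=pV^{-1}$ on $I(R)$, we have
\begin{equation}\label{Phirat}
\Phi(h)=\mu^\sigma(p)F(h)\mu^\sigma(p)^{-1}\quad\text{over } W(R)[1/p].
\end{equation}
These definitions make sense for arbitrary $W$-algebras. The $W$-schemes $H$ and $H'$ are flat, being limits of smooth affine schemes, and $W(R)$ has no $p$-torsion if $R$ has none. So (\ref{Phirat}) determines $\Phi$, and shows that it is a homomorphism $H'\to L^+G'$ which maps $H$ into $L^+G$. In \cite{BP}, $H$ and $\Phi|_H$ are denoted $H^\mu$ and $\Phi_{G,\mu}$.

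\subsubsection{}
Put
\[
M(R)=\{(U,g)\in L^+G(R)\times LG(R)\ |\ bF(g)=gU\mu^\sigma(p)\}.
\]
The group $H$ acts on $M$ by $(U,g)\cdot h=(h^{-1}U\Phi(h),gh)$. The \emph{Rapoport-Zink stack} is the quotient
\[
\calRZ_G=[M/H],
\]
and $\RZ_{G,\mu,b}$ is its functor of isomorphism classes. This is the definition of \cite[\S 1, 4.2.3]{BP}: once the $H$-torsor underlying a $(G,\mu)$-display is trivialized, $U$ records the display and $g$ records the quasi-isogeny. The inclusions $M\subset M'$ and $H\subset H'$ give a morphism $\calRZ_G\to\calRZ_{G'}$.

\subsection{The general linear group}

The following known result is also the starting point of \cite{BP}.

\begin{theorem}[Rapoport-Zink, Zink, Lau]\label{GL}
The stack $\calRZ_{G'}$ is represented by a formal scheme which is formally locally of finite type over $W$. Each of its points comes, Zariski locally, from a point of $M'$.
\end{theorem}

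Let us recall how this is read off from the literature. The substitution of $({}^tU^{-1},{}^tg^{-1})$ for $(U,g)$ identifies $\calRZ_{G'}$ with the stack for the cocharacter $a\mapsto a\cdot{}^t\mu(a)^{-1}$ and the element $p\cdot{}^tb^{-1}$. This replaces each slope $\lambda$ by $1-\lambda$. By (\ref{slopes}), we may therefore assume that $1$ is not a slope. After a change of basis of $W^n$, we may also assume that $\mu$ is diagonal.

Zink's (not necessarily nilpotent) displays satisfy fpqc descent. Zariski locally they are given by matrices $U$, and their isomorphisms by elements of $H'$ \cite[\S 1.1, Thm.~37]{Zink}. An element $g$ as above is an isomorphism of isodisplays, or equivalently a quasi-isogeny modulo $p$ to the display defined by $b$ \cite[Prop.~66]{Zink}. All the displays that occur are nilpotent, since $1$ is not a slope. Nilpotent displays are equivalent to formal $p$-divisible groups over every ring in which $p$ is nilpotent \cite[Thm.~1.1]{Lau}. So $\calRZ_{G'}$ is the functor of $p$-divisible groups with a quasi-isogeny modulo $p$ to a fixed $p$-divisible group over $k$. By \cite[Thm.~2.16]{RZ}, this functor is a formal scheme, formally locally of finite type over $W$.

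\section{$G$-structures}

In this section we describe the fibers of $\calRZ_G\to\calRZ_{G'}$ in terms of an affine scheme, and show that the points of this scheme are rigid.

\subsection{Definitions and basic properties}

\subsubsection{}
Since $G$ is reductive, the quotient $Z=G'/G$ is an affine $\Z_p$-scheme of finite type \cite[6.12]{CS}. Let $e\in Z(\Z_p)$ be the base point. The map $G'\to Z$, $h\mapsto he$, is a $G$-torsor. A finite set of algebra generators of $\mathcal O(Z)$ lies in a $G'$-stable finite free $\Z_p$-submodule \cite[Prop.~2]{Serre}. We can therefore fix a closed embedding
\[
Z\subset\A^m
\]
which is equivariant for a linear action of $G'$ on $\A^m$, defined over $\Z_p$.

\begin{lemma}\label{quotient}
The map $h\mapsto he$ identifies the sheaf $H'/H$ with a closed subscheme $\calZ$ of $L^+Z$. Every point of $\calZ$ lifts to $H'$ \'etale locally.
\end{lemma}

\begin{proof}
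The map $P\backslash G_W\to P'\backslash G'_W$ is a proper monomorphism, hence a closed immersion. The inverse image of $P\backslash G_W$ in $G'_W$ is stable under right multiplication by $G$, so it descends to a closed subscheme $Z^+\subset Z_W$. As $G$ and $P$ are smooth, a point of $Z$ lies in $Z^+$ if and only if, \'etale locally, it has the form $\gamma e$ with $\gamma\in P'$.

Let $\calZ\subset L^+Z$ be the inverse image of $Z^+$. It contains $H'e$. Conversely, suppose that $z\in Z(W(R))$ reduces to $\gamma e\in Z(R)$, with $\gamma\in P'(R)$. The fiber of $G'\to Z$ over $z$ is a smooth affine $W(R)$-scheme with the $R$-point $\gamma$. By \ref{witt}, $\gamma$ lifts to a point $h$ of this fiber, and then $h\in H'(R)$ and $he=z$. Finally, the stabilizer of $e$ in $H'$ is $H'\cap L^+G=H$.
\end{proof}

\subsubsection{}\label{defX}
Since $\Phi(H)\subset L^+G$, the rule $\Phi(he)=\Phi(h)e$ defines a morphism $\Phi:\calZ\to L^+Z$. Let $A$ be a ring and let $(U,g)\in M'(A)$. For an $A$-algebra $R$, put
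\begin{align*}
X(R)&=\{z\in\calZ(R)\ |\ z=U\Phi(z)\},\\
Y(R)&=\{z\in X(R)\ |\ gz=e \text{ in } W(R)[1/p]^m\}.
\end{align*}
We call the points of $X$ the \emph{$G$-structures} on the display $U$. As the equalizer of two morphisms of affine schemes, $X$ is closed in $\calZ_A$. So it is a closed subscheme of $(L^+\A^m)_A$. The functor $Y$ is a subsheaf of $X$, since $R\mapsto W(R)[1/p]$ preserves injections. For $h\in H'(R)$ we have
\begin{equation}\label{criterion}
\begin{aligned}
he\in X(R)&\iff h^{-1}U\Phi(h)\in L^+G(R),\\
he\in Y(R)&\iff (U,g)\cdot h\in M(R).
\end{aligned}
\end{equation}
Replacing $(U,g)$ by $(U,g)\cdot h$ has the effect of translating $X$ and $Y$ by $h^{-1}$.

By the definition of a quotient stack, a lift of $(U,g)_R$ to $\calRZ_G$ is an $H$-subtorsor $Q\subset H'_R$ such that $(U,g)\cdot Q\subset M$. By Lemma \ref{quotient} and (\ref{criterion}), this means that
\begin{equation}\label{fiber}
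Y=\calRZ_G\times_{\calRZ_{G'}}\Spec(A).
\end{equation}

\subsection{Rigidity}

We keep the notation of \ref{defX}.

\begin{proposition}\label{rigid}
If $J$ is a bounded nil ideal in an $A$-algebra $R$, then $X(R)\to X(R/J)$ is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{nil} (b), we may assume that $J$ is elementary. Take two points of $X(R)$ which agree modulo $J$. After passing to an affine \'etale cover and translating by an element of $H'(R)$, we may assume that they are $e$ and $he$, with $h\in H'(R)$. Then $U$ and $h^{-1}U\Phi(h)$ both lie in $G(W(R))$. We have to show that $he=e$.
\smallskip

{\sl Step 1. A nilpotent operator.} Consider the $F$-linear endomorphism
\[
\theta=\Ad(U)\circ F\circ\pi_{-1}
\]
of $\frakg'\otimes W(R)$. We claim that the induced Frobenius-linear endomorphism $\bar\theta$ of $\frakg'\otimes R/pR$ is nilpotent. At a geometric point $R\to\kappa$, it is the reduction modulo $p$ of the operator
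\[
\Ad(U)\circ F\circ(\pi_{-1}+p\pi_0+p^2\pi_1)=p\Ad(U\mu^\sigma(p))\circ F
\]
on $\frakg'\otimes W(\kappa)$. After inverting $p$, conjugation by $\Ad(g)$ turns this into $p\Ad(b)\circ F$. So its slopes have the form $1+\lambda-\lambda'$, where $\lambda$ and $\lambda'$ are slopes of $b$. They are positive by (\ref{slopes}). Hence $\bar\theta$ is nilpotent at every geometric point, and the matrix of $\bar\theta^{\,n^2}$ has nilpotent entries. A power of Frobenius kills these entries, which proves the claim. Fix $N\geq 1$ with $\bar\theta^N=0$.
\smallskip

{\sl Step 2. Reduction to an ideal of square zero.} Let $\fraka\subset J$ be the ideal generated by the first $N+1$ Witt components of the $m$ coordinates of $he-e\in W(J)^m$. It is finitely generated, hence nilpotent. It is enough to prove $he=e$ when $\fraka^2=0$. Indeed, that case applied to $R/\fraka^2$ gives $\fraka=\fraka^2$. So $\fraka=0$, and that case applies to $R$ itself.

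Assume then that $\fraka^2=0$, and consider the ideals
\[
\calN_j=\{x\in W(J)\ |\ x_0,\ldots,x_{j-1}\in\fraka\}\subset W(R),\qquad \calN_0=W(J).
\]
Let $S(x_0,x_1,\ldots)=(x_1,x_2,\ldots)$, so that $x=[x_0]+V(Sx)$. For $x,x'\in\calN_1$ and $a\in W(R)$, we have $[x_0]+[x'_0]=[x_0+x'_0]$ because $x_0x'_0=0$, and $a[x_0]=[a_0x_0]$ by Lemma \ref{nil} (a). Thus
\[
x+x'=[x_0+x'_0]+V(Sx+Sx'),\qquad ax=[a_0x_0]+V(F(a)Sx).
\]
It follows that $S:\calN_{j+1}\to\calN_j$ is additive and $F$-linear. Taking $a\in\calN_1$, we also see that $\calN_1^2=0$.

Modulo $\calN_{N+1}$ the element $h$ fixes $e$, so it gives a point $\bar h\in G(W(R)/\calN_{N+1})$. This point lifts to $H(R)$. To see this, note that its image in $G(R/\fraka)$ lies in the smooth group $P$, and lift that image to $P(R)$. We obtain a point of $G$ with values in
\[
W(R)/\calN_{N+1}\times_{R/\fraka}R=W(R)/(\calN_{N+1}\cap I(R)),
\]
which lifts to $W(R)$ because $G$ is smooth and $\calN_{N+1}^2=0$. Multiplying $h$ on the right by the inverse of this lift does not change $he$. So we may assume
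\[
h=1+\xi,\qquad \xi\in\frakg'\otimes\calN_{N+1}.
\]

{\sl Step 3. The linear equation.} Define additive maps
\[
\Theta=\Ad(U)\circ S\circ\pi_{-1}:\ \frakg'\otimes\calN_{j+1}\to\frakg'\otimes\calN_j .
\]
They send $\frakg\otimes\calN_{j+1}$ into $\frakg\otimes\calN_j$, because $U\in G(W(R))$. For $x\in\calN_1$ and $v\in\frakg'\otimes W(R)$ we have $\Theta(xv)=S(x)\theta(v)$. For $x\in\calN_N$ this gives
\[
\Theta^N(xv)=S^N(x)\,\theta^N(v)=0,
\]
since the entries of $\theta^N(v)$ lie in $I(R)+pW(R)$, which kills $W(J)$. In particular, $\Theta^N\xi=0$.

As $F$ kills $W(J)$, formula (\ref{Phi}) reads $\Phi(h)=1+S(\pi_{-1}\xi)$. Therefore
\[
h^{-1}U\Phi(h)U^{-1}=(1-\xi)(1+\Theta\xi)=1-\eta,\qquad \eta:=\xi-\Theta\xi\in\frakg'\otimes\calN_N .
\]
The left side lies in $G(W(R))$ and $\calN_N^2=0$, so $\eta\in\frakg\otimes\calN_N$. It follows that
\[
\xi=\eta+\Theta\eta+\cdots+\Theta^{N-1}\eta\in\frakg\otimes\calN_1 .
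\]
Since $\calN_1^2=0$, we get $h=1+\xi\in G(W(R))$, that is, $he=e$.
\end{proof}

\section{Rapoport-Zink spaces of Hodge type}

\subsection{The main result}

\begin{theorem}\label{main}
Let $G\subset G'=\GL_n$, $\mu$ and $b$ be as in \ref{data}, and assume that $0$ and $1$ are not both slopes of $b$. Then $\calRZ_G\to\calRZ_{G'}$ is representable by closed immersions. The functor $\RZ_{G,\mu,b}$ on ${\rm Nilp}_W$ is represented by a formal scheme, formally locally of finite type and formally smooth over $W$.
\end{theorem}

The hypothesis holds if $b$ has no slope $0$. Restricting to locally Noetherian schemes, we obtain \cite[Thm.~5.1.3]{BP}.

\subsection{The proof of the representability theorem}

\begin{proposition}\label{closed}
Let $A$ be a ring which is finitely generated over $W$, and let $(U,g)\in M'(A)$. Then the sheaf $Y$ of \ref{defX} is a closed subscheme of $\Spec(A)$.
\end{proposition}

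\begin{proof}
Write $g^{-1}e=p^{-r}y$ with $r\geq 0$ and $y\in W(A)^m$. A point $z\in X(R)$ lies in $Y(R)$ if and only if $p^rz-y$ is killed by a power of $p$. We write $y_i\in A^m$ and $z_i\in R^m$ for the Witt components of these vectors, and take powers coordinatewise.
\smallskip

{\sl Step 1. A point of $Y$.} Adjoin to $A$ a $p^r$-th root of each member of a finite set of generators. This gives a finite free faithfully flat extension. As $k$ is perfect, every element of $A$ becomes a $p^r$-th power modulo $p$ in this extension. Closed subschemes satisfy flat descent and $Y$ is a sheaf, so we may replace $A$ by the extension. There is then a vector $s\in W(A/pA)^m$ with
\[
s_i^{p^r}=y_{i+r}\quad\text{in }(A/pA)^m,\quad\text{for all } i\geq 0.
\]
Recall that $X$ is closed in $(L^+\A^m)_A$. Let $\Spec(A/\frakb)$ be the closed subscheme of $\Spec(A)$ defined by the conditions
\[
p=0,\qquad y_0=\cdots=y_{r-1}=0,\qquad s\in X .
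\]
Over $A/\frakb$ we have $p^rs=y$, by (\ref{timesp}). Hence $s\in Y(A/\frakb)$.

\begin{claim*}
If $R$ is an $A$-algebra and $z\in Y(R)$, then $\frakb R$ is nilpotent and $z=s$ in $X(R/\frakb R)$.
\end{claim*}

Indeed, choose $l$ with $p^{l+r}z=p^ly$. Comparing components by (\ref{timesp}), we find that modulo $pR$
\[
y_i^{p^l}=0\quad (i<r),\qquad z_i^{p^{l+r}}=y_{i+r}^{p^l}=s_i^{p^{l+r}}\quad (i\geq 0).
\]
Consider the bounded nil ideal $J=\{x\in R\ |\ x^{p^{l+r}}\in pR\}$. Over $R/J$ we have $p=0$, $y_0=\cdots=y_{r-1}=0$ and $s=z\in X$. So $\frakb R\subset J$. As $\frakb$ is finitely generated, $\frakb R$ is nilpotent. The points $z$ and $s$ of $X(R/\frakb R)$ agree modulo $J$, so they are equal by Proposition \ref{rigid}. This proves the Claim.
\smallskip

{\sl Step 2. $Y$ is the completion of $X$ along $s$.} Write $X=\Spec(C)$. Let $\frakc\supset\frakb C$ be the kernel of the surjection $s:C\to A/\frakb$, and put $B_j=C/\frakc^j$ for $j\geq 1$. The tautological point of $X(B_j)$ reduces to $s$ modulo a nilpotent ideal. So it lies in $Y(B_j)$, by Lemma \ref{nil} (b). Conversely, the Claim says that any point $C\to R$ of $Y$ maps $\frakc$ into the nilpotent ideal $\frakb R$. Hence, as subfunctors of $X$ on $A$-algebras,
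\[
Y=\bigcup\nolimits_{j}\Spec(B_j).
\]
Applied to the tautological point, the Claim gives $\frakc B_j=\frakb B_j$. Thus $A\to B_j$ is surjective modulo the nilpotent ideal $\frakb B_j$, and so it is surjective. It also follows that $B_j=B_{j+1}/\frakb^jB_{j+1}$.

It remains to show that the sequence of quotients $B_j$ of $A$ is eventually constant. By \cite[0, 7.2.7--7.2.9]{EGA}, the $A$-algebra $B=\varprojlim B_j$ is Noetherian and $\frakb$-adically complete, with $B/\frakb^jB=B_j$. So it is enough to show that every prime ideal $\frakq$ of $B$ contains $\frakb B$.
\smallskip

{\sl Step 3. The completion is a scheme.} Let $D=B/\frakq$, and let $z\in X(D)$ be the point given by $C\to B\to D$. Let $\kappa$ be an algebraic closure of the fraction field of $D$. We have inclusions
\[
K\subset W(D)[1/p]\subset K_\kappa:=W(\kappa)[1/p].
\]
Put $x=gz\in W(D)[1/p]^m$. Over $\kappa$ we can write $z=he$ with $h\in H'(\kappa)$, by Lemma \ref{quotient}. Since $e$ is fixed by $F$ and by $\mu^\sigma(p)\in G(K)$, formula (\ref{Phirat}) gives
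\[
bF(x)=gU\mu^\sigma(p)F(h)e=gU\Phi(h)e=gz=x .
\]
By the Dieudonn\'e-Manin theorem, the isocrystal $(K^m,b\sigma)$ is the direct sum of a part with a basis of invariant vectors and a part without slope $0$. The second part has no nonzero invariant vector over $K_\kappa$, and the fixed field of $F$ in $K_\kappa$ is $\Q_p$. Therefore $x\in K^m$.

Now choose a maximal ideal $\frakm\supset\frakq$ of $B$. It contains $\frakb B$, because $B$ is $\frakb$-adically complete. So $z=s$ over $B/\frakm$, and $x$ maps to $e$ over the nonzero $K$-algebra $W(B/\frakm)[1/p]$. Since both $x$ and $e$ lie in $K^m$, we get $x=e$. This means that $z\in Y(D)$. By the Claim, $\frakb D$ is nilpotent, and so $\frakb B\subset\frakq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{GL}, a morphism from a scheme to $\calRZ_{G'}$ factors, Zariski locally, through a morphism $\Spec(A)\to\calRZ_{G'}$ which is given by a point of $M'(A)$, with $A$ finitely generated over $W$. By (\ref{fiber}) and Proposition \ref{closed}, the morphism $\calRZ_G\to\calRZ_{G'}$ is therefore representable by closed immersions. So the objects of $\calRZ_G$ have no nontrivial automorphisms, and $\calRZ_G=\RZ_{G,\mu,b}$ is a closed formal subscheme of $\calRZ_{G'}$. In particular, it is formally locally of finite type over $W$.

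For formal smoothness, let $J\subset R$ be an ideal of square zero and let $x\in\calRZ_G(R/J)$. We first lift $x$ \'etale locally on $\Spec(R)$. By Theorem \ref{GL}, Lemma \ref{quotient} and (\ref{criterion}), we may then assume that $x$ comes from a pair $(U,g)\in M(R/J)$. The element $U$ lifts to $G(W(R))$, since $G$ is smooth and $W(J)^2=0$. As $LG(R)=LG(R/J)$, any such lift, together with $g$, is a point of $M(R)$.

So the lifts of $x$ form a torsor on the small \'etale site of $\Spec(R/J)$ under $\mathcal Hom(x^*\Omega^1,J)$, where $\Omega^1$ is the coherent sheaf of continuous differentials of $\calRZ_G$ over $W$. A torsor under a quasi-coherent sheaf on an affine scheme is trivial. Hence $x$ lifts to $R$.
\end{proof}

\begin{remark}
Conjecture 4.2.1 of \cite{BP} predicts representability on all of ${\rm Nilp}_W$, for any unramified datum such that $-1$ is not a slope of $\Ad(b)$ on $\frakg$. Theorem \ref{main} proves it for the data which have a Hodge embedding satisfying (\ref{slopes}). Our argument depends on the ambient space $\calRZ_{G'}$, and does not address the other cases.
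\end{remark}

\end{document}
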